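\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Rm}{{\mathscr R}}
\newcommand{\Lm}{{\mathscr L}}
\newcommand{\Sm}{{\mathscr S}}
\newcommand{\Sc}{\check{\mathscr S}}
\newcommand{\Mm}{{\mathscr M}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bk}{{\bf k}}
\newcommand{\be}{{\bf e}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}

\begin{document}
\title[Tetrahedron equation and quantum $R$ matrices]
{Tetrahedron equation and quantum $R$ matrices\\
from one-layer and two-layer boundary vectors}
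\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
An arbitrary product of the 3d $R$ and 3d $L$ operators, evaluated between
any two of the known boundary vectors, is identified with the quantum $R$
matrix of a generalized quantum group. This settles the remaining cases of a
problem of Kuniba and Okado. We show that there is no further nontrivial
boundary vector on one layer, and construct a new one on two layers.
It yields matrix product formulas for the $R$ matrices of all fundamental
modules of types $C^{(1)}_n$, $A^{(2)}_{2n-1}$ and $A^{(2)}_{2n}$.

\section{Introduction}

The tetrahedron equation \cite{Zam} governs integrability in three
dimensions (3d), as the Yang-Baxter equation does in two.
Among its solutions are the 3d $R$, acting on three $q$-oscillator Fock
spaces \cite{KV,BS}, and the 3d $L$, in which two of these spaces are two
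dimensional \cite{BS}.
One may multiply $n$ such operators along a common Fock space and then
eliminate that space, either by a trace or by a pair of boundary vectors
$\chi_s,\chi_t$ with $s,t\in\{1,2\}$ \cite{S,KS}.
The outcome solves the Yang-Baxter equation, and it is natural to ask which
quantum group it belongs to.

The main theorem of Kuniba and Okado \cite{KO1} gives the answer for a single
3d $R$ between boundary vectors, in terms of infinite dimensional modules of
$U_q(A^{(1)}_1)$ and $U_q(A^{(2)}_2)$.
In \cite[Section 5]{KO1} they posed the problem for a general product,
labeled by $\ep\in\{0,1\}^n$, where $0$ stands for $R$ and $1$ for $L$.
The following cases have been solved.
\begin{enumerate}
\item The trace, for all $\ep$ \cite{BS,KOS}.
\item Boundary vectors with $\ep=(1,\ldots,1)$, which give the spin
representations of types $D^{(2)}_{n+1}$, $B^{(1)}_n$, $D^{(1)}_n$ \cite{KS}.
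\item Boundary vectors with $\ep=(0,\ldots,0)$, which give the $q$-oscillator
representations of types $D^{(2)}_{n+1}$, $A^{(2)}_{2n}$, $C^{(1)}_n$
\cite{KO2}. See \cite{Ku} for a variant with holes.
\item Boundary vectors with mixed $\ep$ and $(s,t)=(1,1)$ \cite{KOS}.
\end{enumerate}
To our knowledge the mixed products with $(s,t)\ne(1,1)$ have remained open,
and the type $A^{(2)}_{2n-1}$ has not been obtained from any such reduction.

In this paper we fill both gaps.
Theorem \ref{th:main} solves the problem for all $\ep$ and $(s,t)$, apart from
four matrices of size $4$ or $16$ for which the Dynkin diagram degenerates.
Theorem \ref{th:block} shows that all the solutions, these four included, are
similar to direct sums of the single-site matrices of \cite{KO1}.
Proposition \ref{pr:class} shows that $\chi_1$ and $\chi_2$ are the only
nontrivial boundary vectors, so that other types need a larger scheme.
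We find one by doubling the spaces.
A new, non-factorized boundary vector then produces the $R$ matrices of all
pairs of fundamental modules of types $C^{(1)}_n$, $A^{(2)}_{2n-1}$ and
$A^{(2)}_{2n}$ (Theorem \ref{th:two}).
With it, every non-exceptional affine series arises from the 3d $R$ and $L$.

Several ingredients come from earlier work.
Our algebras are defined in the manner of \cite{KOS}.
Kwon, Lee and Okado \cite{KLO1,KLO2} have studied algebras and modules of the
same orthosymplectic kind, doubled modules included, from the viewpoint of
super duality. They obtain irreducibility and spectral decompositions for
alternating $\ep$ and its truncations.
Our device of adding an empty site is modeled on their truncation.
The role of $A_q(SL_2)$ in Theorem \ref{th:block} goes back to \cite{KV,BS}.
Sergeev \cite{S} used a two-layer boundary state of fermions to construct
$L$ operators of type $D^{(1)}_n$.
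Our two-layer vector is a different one. It was suggested by the quantum
symmetric space $GL_{2m}/Sp_{2m}$ \cite{N} and by quantum Howe duality \cite{ST}.

The paper is organized as follows.
Section \ref{sec:red} sets up the reduction and classifies the boundary
vectors. Section \ref{sec:alg} introduces the algebras and their $R$ matrices.
The main theorem is stated in Section \ref{sec:main} and proved in Section
\ref{sec:proof}. Section \ref{sec:two} treats two layers.
We take $q$ to be an indeterminate, work over an algebraic closure $\Bbbk$ of
$\Q(q)$, and fix $\theta\in\Bbbk$ with $\theta^2=-q$. We write
\[
(q)_m=\prod_{j=1}^m(1-q^j),\quad
\binom{m}{j}_{\!\!q}=\frac{(q)_m}{(q)_j(q)_{m-j}},\quad
\{x\}=\frac{x-x^{-1}}{q-q^{-1}},\quad [m]=\{q^m\},
\]
where the binomial is zero unless $0\le j\le m$.

\section{Solutions to the Yang-Baxter equation from 3d $R$ and $L$}\label{sec:red}

Let $W^{(0)}=F=\bigoplus_{m\ge0}\Bbbk|m\rangle$ and
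$W^{(1)}=\Bbbk|0\rangle\oplus\Bbbk|1\rangle$.
Both carry the bilinear form $\langle m|m'\rangle=\delta_{m,m'}(q^2)_m$, and
$Z^\dagger$ denotes the transpose of $Z$ with respect to it.
On $F$ we have $\ba^+|m\rangle=|m+1\rangle$,
$\ba^-|m\rangle=(1-q^{2m})|m-1\rangle$ and $\bk|m\rangle=q^m|m\rangle$, so that
\begin{equation}\label{osc}
\bk\ba^\pm=q^{\pm1}\ba^\pm\bk,\quad \ba^+\ba^-=1-\bk^2,\quad
\ba^-\ba^+=1-q^2\bk^2,\quad (\ba^\pm)^\dagger=\ba^\mp .
\end{equation}
The 3d $R$ is the operator
$\Rm|i,j,k\rangle=\sum\Rm^{a,b,c}_{i,j,k}|a,b,c\rangle$ on $F^{\ot3}$ with
\begin{equation}\label{Rex}
\Rm^{a,b,c}_{i,j,k}=\delta_{a+b,i+j}\,\delta_{b+c,j+k}\!\!
\sum_{\lambda+\mu=b}\!(-1)^\lambda q^{i(c-j)+(k+1)\lambda+\mu(\mu-k)}
\frac{(q^2)_{c+\mu}}{(q^2)_c}\binom{i}{\mu}_{\!\!q^2}\binom{j}{\lambda}_{\!\!q^2}.
\end{equation}
The 3d $L$ acts on $W^{(1)}\ot W^{(1)}\ot F$. It is the identity on
$|0,0\rangle\ot F$ and $|1,1\rangle\ot F$, and
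\[
\Lm|1,0\rangle=|1,0\rangle\bk+|0,1\rangle\ba^-,\qquad
\Lm|0,1\rangle=-q|0,1\rangle\bk+|1,0\rangle\ba^+ .
\]
Let $P$ be the flip of the first two factors.
We use the gauge of \cite{KOS}; that of \cite{KO1} is obtained by conjugating
$P\Lm$ with $1\ot\mathrm{diag}(1,-q)$.
The boundary vectors are the formal sums
\[
|\chi_s\rangle=\sum_{m\ge0}\frac{|sm\rangle}{(q^{s^2})_m},\qquad
\langle\chi_s(z)|=\sum_{m\ge0}\frac{z^m\langle sm|}{(q^{s^2})_m}\qquad(s=1,2).
\]
Put $\Sm^{(0)}=\Rm$ and $\Sm^{(1)}=\Lm$.
For $\Sm=\Sm^{(0)}$ or $\Sm^{(1)}$ we shall use the following known facts,
collected in \cite[Section 2]{KOS}. For $\Lm$, the equalities
$\Sm=\Sm^{-1}=\Sm^\dagger$ are immediate from (\ref{osc}).
\begin{gather}
\Sm_{124}\Sm_{135}\Sm_{236}\Rm_{456}=\Rm_{456}\Sm_{236}\Sm_{135}\Sm_{124},\label{TE}\\
\Sm=\Sm^{-1}=\Sm^\dagger,\qquad \Rm^{a,b,c}_{i,j,k}=\Rm^{c,b,a}_{k,j,i},\qquad
\Rm|\chi_s\rangle^{\ot3}=|\chi_s\rangle^{\ot3}.\label{facts}
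\end{gather}

Fix $\ep\in\{0,1\}^n$ and set $W=W^{(\ep_1)}\ot\cdots\ot W^{(\ep_n)}$.
Its basis vectors are written $|\bm\rangle$, and $m_r$ is called the number of
particles on the site $r$.
Let $\Sc_r$ be $P\Sm^{(\ep_r)}$ acting on the site $r$ of the two factors of
$W\ot W$ and on an auxiliary space $F$. Define
\begin{equation}\label{Rst}
T=\Sc_1\Sc_2\cdots\Sc_n,\qquad
\check\Rm^{s,t}(z|\ep)=\langle\chi_s(z)|\,T\,|\chi_t\rangle ,
\end{equation}
where the bracket is taken in the auxiliary space.
Each coefficient of this power series in $z$ is a finite sum.
Up to the flip and the gauge, (\ref{Rst}) is the solution to the Yang-Baxter
equation considered in \cite[Section 5]{KO1}.
The last equality of (\ref{facts}) has no other nontrivial solution.

\begin{proposition}\label{pr:class}
If a formal sum $\chi=\sum u_m|m\rangle$ satisfies
$\Rm\chi^{\ot3}=\chi^{\ot3}$, then it is a multiple of $|0\rangle$,
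$|\chi_1\rangle$ or $|\chi_2\rangle$.
\end{proposition}
\begin{proof}
The coefficient of $|a,0,c\rangle$ gives
$u_au_0u_c=\sum_jq^{(a-j)(c-j)}u_{a-j}u_ju_{c-j}$.
Let $m$ be the least index with $u_m\neq0$.
If $m>0$, the case $a=c=2m$ reads $0=q^{m^2}u_m^3$, which is absurd.
So we may assume $u_0=1$.
If $\chi\ne|0\rangle$, let $s$ be the least positive index with $u_s\ne0$.
The case $c=s$ gives $(1-q^{as})u_a=u_{a-s}$, whence
$\chi=\sum|sm\rangle/(q^{s^2})_m$.
If $s\ge2$, the coefficient of $|s-1,1,s-1\rangle$ gives
$u_s^2\,\Rm^{s-1,1,s-1}_{s,0,s}+u_s\Rm^{s-1,1,s-1}_{0,s,0}=0$.
By (\ref{Rex}) this is $q^{(s-1)^2}(1-q^{2s})=q(1-q^{s^2})$, which forces $s=2$.
\end{proof}

To treat $\Rm$ and $\Lm$ together, put $p=q$ on $W^{(0)}$ and $p=-q^{-1}$ on
$W^{(1)}$, and define
\[
\psi^+|m\rangle=|m+1\rangle,\qquad \psi^-|m\rangle=[m]\,|m-1\rangle,\qquad
\kappa|m\rangle=p^m|m\rangle,
\]
where $|2\rangle=0$ in $W^{(1)}$. In both cases
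\begin{equation}\label{psi}
\psi^+\psi^-=\{\kappa\},\quad \psi^-\psi^+=\{q\kappa\},\quad
\kappa\psi^\pm=p^{\pm1}\psi^\pm\kappa,\quad (\psi^+)^\dagger=(1-q^2)\kappa\psi^- .
\end{equation}
We also set
\begin{gather*}
X_1=\psi^+\ot\kappa,\quad X_2=1\ot\psi^+,\quad
Y_1=\psi^-\ot1,\quad Y_2=\kappa^{-1}\ot\psi^-,\\
\ell=\begin{pmatrix}\ba^-&-q\bk\\ \bk&\ba^+\end{pmatrix},\qquad
\ell^*=\begin{pmatrix}\ba^+&-q\bk\\ \bk&\ba^-\end{pmatrix},
\end{gather*}
and $\bar X_j=PX_jP$, $\bar Y_j=PY_jP$. Note that $\ell^*_{ij}=(\ell_{ij})^\dagger$.

\begin{lemma}\label{le:ex}
For $\Sc=P\Rm$ and $\Sc=P\Lm$ one has
\begin{align}
\Sc X_j&=\sum_iX_i\ell_{ij}\,\Sc,& \Sc\, Y_j&=\sum_iY_i\ell^*_{ij}\,\Sc,\label{exL}\\
\bar X_j\Sc&=\Sc\sum_i\bar X_i\ell_{ij},& \bar Y_j\Sc&=\Sc\sum_i\bar Y_i\ell^*_{ij}.\label{exR}
\end{align}
\end{lemma}
\begin{proof}
Put $X'_j=\sum_iX_i\ell_{ij}$. From $X_1X_2=pX_2X_1$ and (\ref{osc}) we get
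$X'_1X'_2=pX'_2X'_1$. For $W^{(1)}$ we also have $X_j^2=(X'_j)^2=0$.
The first relation is therefore equivalent to
\[
\Sc X_1^iX_2^j|0,0,k\rangle=(X'_1)^i(X'_2)^j|0,0,k\rangle .
\]
For $\Lm$ this is the definition.
For $\Rm$, the two summands of each $X'_j$ commute up to a factor $q^2$, and
expanding the right side by the $q$-binomial theorem gives (\ref{Rex}).
The second relation is the transpose of the first, because
$\Sc^\dagger=\Sc^{-1}$, $X_j^\dagger=(1-q^2)(\kappa\ot\kappa)Y_j$, and
$\kappa\ot\kappa$ commutes with $\Sc$.
Conjugating (\ref{exL}) by $P$ gives (\ref{exR}), since $P\Sc P=\Sc^{-1}$.
\end{proof}

\section{Generalized quantum groups and their $R$ matrices}\label{sec:alg}

In this section and in Theorem \ref{th:main} we leave out the four cases
\begin{equation}\label{excl}
\ep=(1),\ (s,t)\ne(1,1);\qquad \ep=(1,1),\ (s,t)=(2,2).
\end{equation}
Let $\be_r$ be the unit vectors of $\Z^n$.
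Put $\alpha_r=\be_{r+1}-\be_r$ for $0<r<n$, and
\[
\alpha_0=\begin{cases}\be_1&s=1,\\ 2\be_1&s=2,\ \ep_1=0,\\ \be_1+\be_2&s=2,\ \ep_1=1,\end{cases}
\qquad
-\alpha_n=\begin{cases}\be_n&t=1,\\ 2\be_n&t=2,\ \ep_n=0,\\ \be_{n-1}+\be_n&t=2,\ \ep_n=1.\end{cases}
\]
Write $p_r,\psi^\pm_r,\kappa_r$ for $p,\psi^\pm,\kappa$ on the site $r$, and let
$D_{ij}=\prod_rp_r^{\alpha_{i,r}\alpha_{j,r}}$.
The Hopf algebra $U$ is generated by $e_i,f_i$ and commuting $k_i^{\pm1}$
$(0\le i\le n)$, with
\begin{gather}
k_ie_j=D_{ij}e_jk_i,\qquad k_if_j=D_{ij}^{-1}f_jk_i,\qquad
[e_i,f_j]=\delta_{ij}\{k_i\},\label{rel}\\
\Delta k_i=k_i\ot k_i,\qquad \Delta e_i=1\ot e_i+e_i\ot k_i,\qquad
\Delta f_i=f_i\ot1+k_i^{-1}\ot f_i.\nonumber
\end{gather}
For $\alpha\in\Z^n$, let $\psi^\alpha$ be the product of the
$(\psi_r^+)^{\alpha_r}$ with $\alpha_r>0$ and the $(\psi^-_r)^{-\alpha_r}$ with
$\alpha_r<0$.

\begin{proposition}\label{pr:rep}
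For $x\neq0$ the following formulas make $W$ a $U$-module $W_x$:
\[
e_i=x^{\delta_{i0}}\psi^{\alpha_i},\qquad
f_i=\gamma_i\,x^{-\delta_{i0}}\psi^{-\alpha_i},\qquad
k_i=\prod_r(\theta\kappa_r)^{\alpha_{i,r}}.
\]
Here $\gamma_i=\theta/(1-q)$ if $\alpha_i=\pm\be_r$, $\gamma_i=1/[2]$ if
$\alpha_i=\pm2\be_r$, and $\gamma_i=1$ otherwise.
\end{proposition}
\begin{proof}
The relations with $k_i$ are clear.
Those for $[e_i,f_i]$ follow from (\ref{psi}) and
\begin{align*}
\{a\}-\{qa\}&=\tfrac{1-q}{\theta}\{\theta a\},&
\{a\}\{q^{-1}a\}-\{q^2a\}\{qa\}&=[2]\{\theta^2a^2\},\\
\{qa\}\{b\}-\{a\}\{qb\}&=\{b/a\},&
\{a\}\{b\}-\{qa\}\{qb\}&=\{\theta^2ab\}.
\end{align*}
For $i\ne j$, the product $e_if_j$ contains no pair $\psi_r^+,\psi_r^-$, with one
exception: $\{\alpha_i,\alpha_j\}=\{\be_1+\be_2,\be_2-\be_1\}$, or its analogue at
the other end. There $e_if_j=f_je_i=0$, since both contain the square of
$\psi^+$ or $\psi^-$ on a site with $\ep_r=1$.
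\end{proof}

If $(s,t)=(2,2)$, then $W=W^+\oplus W^-$ according to the parity of
$|\bm|=\sum m_r$. Otherwise put $W^+=W$.
We call these submodules sectors, and set $u^+=|{\bf0}\rangle$ and
$u^-=|\be_1\rangle$.

\begin{lemma}\label{le:conn}
If $|\bm\rangle$ and $|\bm'\rangle$ lie in the same sector, some monomial in the
$e_i$ maps $|\bm\rangle$ to a nonzero multiple of $|\bm'\rangle$.
The same holds for the $f_i$.
\end{lemma}
\begin{proof}
The vector $e_i|\bm\rangle$ is a nonzero multiple of $|\bm+\alpha_i\rangle$
whenever the latter is a basis vector, and $f_i$ reverses this move.
So it suffices to treat the $e_i$.
If there are at least $t$ particles, we can shift the $t$ rightmost ones to the
right end by $e_1,\ldots,e_{n-1}$ and remove them by $e_n$.
Hence every $\bm$ leads to ${\bf0}$ or, when $t=2$, to $\be_n$.
Symmetrically, every $\bm'$ is reached from ${\bf0}$ or, when $s=2$, from $\be_1$.
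It remains to go from ${\bf0}$ to $\be_1$ for $(s,t)=(2,1)$, from $\be_n$ to
${\bf0}$ for $(1,2)$, and from $\be_n$ to $\be_1$ for $(2,2)$.
In each case apply $e_0$, which is possible outside (\ref{excl}), and then remove
the $t$ rightmost particles.
\end{proof}

\begin{remark}
As in \cite{KOS}, we have not imposed Serre relations.
Let $Z$ be a homogeneous polynomial in the $e_i$ of nonzero weight in $\Z^n$ that
commutes with all the $f_i$ on $W$.
Its kernel and image in a sector are spanned by basis vectors and are stable under
the $f_i$. By Lemma \ref{le:conn}, either $Z$ vanishes there, or a nonzero
translation permutes the basis. The latter is impossible.
So relations of this kind, and their analogues for the $f_i$, hold automatically.
For constant $\ep$ one thus gets the Drinfeld-Jimbo algebras listed in the
introduction, after rescaling the $f_i$.
\end{remark}

From now on $z=x/y$ is an indeterminate, and tensor products of modules are taken
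over $\Bbbk((z))$.

\begin{proposition}\label{pr:irr}
For any sectors, $W^\sigma_x\ot W^\tau_y$ is an irreducible $U$-module, and
$u^\sigma\ot u^\tau$ spans a weight space of it.
\end{proposition}
\begin{proof}
We may take $y=1$. Let $N_\mu$ be the span of the $|\bm\rangle\ot|\bm'\rangle$ in
the module with $\bm+\bm'=\mu$. These spaces are finite dimensional.
They are the weight spaces, since $\alpha_1,\ldots,\alpha_n$ are linearly
independent. Clearly $u=u^\sigma\ot u^\tau$ spans one of them.
It is enough to prove two claims for each $\mu$: that $N_\mu\subset Uu$, and that
the elements of $U$ sending $N_\mu$ to the line of $u$ have no common kernel in
$N_\mu$. Both are rank conditions, so we may extend the field.

We use the familiar degeneration of the spectral parameter.
Let $\rho(\bm)=\sum_r(r-n-1)m_r$.
Then $d_i=\rho(\alpha_i)>0$ for $i\ge1$, and $h=1-\rho(\alpha_0)>0$.
Put $d_0=1$ and $x=\xi^h$, and conjugate the first factor by $\xi^{\rho(\bm)}$.
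Then $\Delta e_i$ and $\xi^{d_i}\Delta f_i$ become
\[
1\ot e_i+\xi^{d_i}e_i\ot k_i,\qquad f_i\ot1+\xi^{d_i}k_i^{-1}\ot f_i,
\]
with the generators acting as on $W_1$.
At $\xi=0$ these are $1\ot e_i$ and $f_i\ot1$.
By Lemma \ref{le:conn}, each basis vector of $N_\mu$ is, up to a nonzero factor,
the image of $u$ under a word in the latter operators.
It is also sent to a nonzero multiple of $u$ by such a word.
This second word kills the other basis vectors of $N_\mu$, because it translates
$(\bm,\bm')$ by a fixed vector and $u$ is alone in its weight space.
Thus both rank conditions hold at $\xi=0$, hence for generic $\xi$.
\end{proof}

Consequently there is at most one $U$-linear map
\[
\check R(z):W^\sigma_x\ot W^\tau_y\longrightarrow W^\tau_y\ot W^\sigma_x
\quad\text{with}\quad \check R(z)(u^\sigma\ot u^\tau)=u^\tau\ot u^\sigma .
\]
We call it the quantum $R$ matrix.

\section{Main theorem}\label{sec:main}

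Define $K|\bm\rangle=\theta^{|\bm|}|\bm\rangle$ and
$\varrho^{\sigma,\tau}(z)=\langle\chi_s(z)|Z^{\sigma,\tau}|\chi_t\rangle$, where
\[
Z^{+,+}=1,\qquad Z^{+,-}=Z^{-,+}=\theta\bk,\qquad
Z^{-,-}=\begin{cases}1-(1+q^2)\bk^2&\ep_1=0,\\ 1&\ep_1=1.\end{cases}
\]
Each $\varrho^{\sigma,\tau}(z)$ has a nonzero constant term.

\begin{theorem}\label{th:main}
Let $n\ge1$, $\ep\in\{0,1\}^n$ and $s,t\in\{1,2\}$ be arbitrary, except for
{\rm(\ref{excl})}. For any sectors the quantum $R$ matrix exists and is rational in
$z$, and on $W^\sigma\ot W^\tau$ one has
\[
(1\ot K)\,\check\Rm^{s,t}(z|\ep)\,(1\ot K^{-1})=\varrho^{\sigma,\tau}(z)\,\check R(z).
\]
\end{theorem}

For $\ep=(0)$ this is the main theorem of \cite{KO1}, up to the conventions for
the generators. Conversely, that case determines the spectrum in general.
Let $M_d(z)$ be the restriction of $\check\Rm^{s,t}(z|0)$ to the span of the
$|i,d-i\rangle$. Up to normalization these are the matrices $M^{s,t}_d$ of \cite{KO1}.
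For a weight $\mu$ of $W\ot W$, put $d_r=\mu_r$, except that $d_r=0$ when $\ep_r=1$
and $\mu_r=2$. Let $V_d$ be the irreducible $sl_2$-module of dimension $d+1$, and
write $V_{d_1}\ot\cdots\ot V_{d_n}=\bigoplus_dV_d^{\oplus n_d}$.

\begin{theorem}\label{th:block}
For all $\ep,s,t$, the restriction of $\check\Rm^{s,t}(z|\ep)$ to the weight $\mu$
is similar to $\bigoplus_dM_d(z)^{\oplus n_d}$.
The similarity transformation does not depend on $z,s,t$.
\end{theorem}
\begin{proof}
By (\ref{osc}), the entries of $\ell$ satisfy the defining relations of the
quantized coordinate ring $A_q(SL_2)$, so they define a representation $\pi$ of it
on $F$. By (\ref{exL}), $P\Rm$ on the states with $d$ particles is the image under
$\pi$ of the corepresentation matrix of the degree $d$ part of the quantum plane.
This is the irreducible corepresentation of dimension $d+1$.
The operator $P\Lm$ equals $\ell$ on the one-particle states and $1$ on the others.
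Hence $T$ on the weight $\mu$ is the image of a tensor product of irreducible
corepresentations of dimensions $d_r+1$.
By the Clebsch-Gordan theorem for $A_q(SL_2)$ \cite[Chapter 4]{KlS}, a matrix over
$\Bbbk$ conjugates it into the direct sum of $n_d$ copies of the $d$-particle block
of $P\Rm$, over all $d$. Now take the bracket.
\end{proof}

\begin{example}
For $\ep=(1,0)$ and $s=t=2$ we have $e_0=x\psi_1^+\psi_2^+$,
$e_1=\psi_1^-\psi_2^+$ and $e_2=(\psi_2^-)^2$.
The block of weight $(1,m)$ with $m\ge1$ is similar to $M_{m+1}(z)\oplus M_{m-1}(z)$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

Let $X_j,Y_j$ act on the site $1$. By (\ref{exL}),
\begin{equation}\label{TX}
TX_j=\sum_iX_i\ell_{ij}T,\qquad TY_j=\sum_iY_i\ell^*_{ij}T .
\end{equation}
Write $\top$ for the transposition of matrix indices, and put
$D=\mathrm{diag}(q^{-2},q^{-4})$. Then (\ref{osc}) gives
\begin{equation}\label{inv}
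\ell^*D\,\ell^{\top}=D,\qquad \ell\,\ell^{*\top}=1 .
\end{equation}
For an invertible scalar matrix $G$, set
\[
{\mathcal E}_G=\sum_{i,j}(GD)_{ij}X_iX_j,\qquad
{\mathcal F}_G=\sum_{i,j}(G^{-1})_{ij}Y_iY_j .
\]

\begin{lemma}\label{le:quad}
If $\langle\zeta|\ell\,G=G'\langle\zeta|\ell^*$ holds entrywise, then
$\langle\zeta|T{\mathcal E}_G={\mathcal E}_{G'}\langle\zeta|T$ and
$\langle\zeta|T{\mathcal F}_G={\mathcal F}_{G'}\langle\zeta|T$.
\end{lemma}
\begin{proof}
By (\ref{TX}), $T{\mathcal E}_G=\sum X_iX_j(\ell GD\ell^\top)_{ij}T$ and
$T{\mathcal F}_G=\sum Y_iY_j(\ell^*G^{-1}\ell^{*\top})_{ij}T$.
The hypothesis and (\ref{inv}) give
$\langle\zeta|\ell GD\ell^\top=G'D\langle\zeta|$ and
$\langle\zeta|\ell^*G^{-1}\ell^{*\top}=G'^{-1}\langle\zeta|$.
\end{proof}

Put $\tilde T=(1\ot K)T(1\ot K^{-1})$, and let $\Delta_{x,y}$ denote the action on
$W_x\ot W_y$. We show that $\langle\chi_s(z)|\tilde T|\chi_t\rangle$ intertwines
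$\Delta_{x,y}$ with $\Delta_{y,x}$.
For the $k_i$ this is clear, since $T$ preserves the total number of particles on
each site.

\medskip\noindent{\bf Step 1.}
{\em $\tilde T$ commutes with $\Delta e_r$ and $\Delta f_r$ for $0<r<n$.}
These operators commute with $1\ot K$, and
\[
\Delta e_r=\sum_j\bar Y_jX_{3-j},\qquad \Delta f_r=\sum_j\bar X_jY_{3-j},
\]
where the barred operators act on the site $r$ and the others on the site $r+1$.
By Lemma \ref{le:ex},
\begin{align*}
(\Delta e_r)\Sc_r\Sc_{r+1}&=\Sc_r\sum_{i,j}\bar Y_iX_{3-j}\,\ell^*_{ij}\,\Sc_{r+1},\\
\Sc_r\Sc_{r+1}(\Delta e_r)&=\Sc_r\sum_{i,j}\bar Y_iX_{3-j}\,\ell_{3-j,3-i}\,\Sc_{r+1}.
\end{align*}
They agree because $\ell^*_{ij}=\ell_{3-j,3-i}$.
The same identity gives the claim for $f_r$.

\medskip\noindent{\bf Step 2.}
{\em $\langle\chi_s(z)|\tilde T\Delta_{x,y}(g)=\Delta_{y,x}(g)\langle\chi_s(z)|\tilde T$
for $g=e_0,f_0$.}
Equivalently, $\langle\chi_s(z)|T$ must intertwine the operators
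$\tilde g=(1\ot K^{-1})\Delta(g)(1\ot K)$.

Let $s=1$. Up to constants, $\tilde e_0=-qxX_1+yX_2$ and
$\tilde f_0=x^{-1}Y_1+y^{-1}Y_2$. We have
$\langle\chi_1(z)|\ba^+=z\langle\chi_1(z)|(1+q\bk)$ and
$\langle\chi_1(z)|\ba^-=z^{-1}\langle\chi_1(z)|(1-\bk)$. Hence
\[
\langle\chi_1(z)|\,\ell\binom{-qx}{y}=\binom{-qy}{x}\langle\chi_1(z)|,\qquad
\langle\chi_1(z)|\,\ell^*\binom{x^{-1}}{y^{-1}}=\binom{y^{-1}}{x^{-1}}\langle\chi_1(z)|,
\]
and the claim follows from (\ref{TX}).

Let $s=2$ and $\ep_1=0$. Up to constants, $\tilde e_0={\mathcal E}_G$ and
$\tilde f_0={\mathcal F}_G$ with $G=\mathrm{diag}(x,y)$.
Since $\langle\chi_2(z)|\ba^+=z\langle\chi_2(z)|\ba^-$, Lemma \ref{le:quad}
applies with $G'=\mathrm{diag}(y,x)$.

Let $s=2$ and $\ep_1=1$. Add a site $0$ with $\ep_0=0$ at the left end.
On the states in which this site is empty in both factors, the new $\tilde T$
restricts to the old one. For the longer chain, the previous case and Step 1 apply to
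\[
e'=x(\psi_0^+)^2,\qquad e''=\psi_0^-\psi_1^+,\qquad e_1=\psi_1^-\psi_2^+,
\]
and therefore to $g=e''e_1e''e'$.
Expand $\Delta(g)$ on the states just mentioned, sending each letter to one of the
two factors. Both letters $e''$ must go to the same factor as $e'$, because $e''$
kills an empty site $0$. So must $e_1$, because $(\psi_1^+)^2=0$. Thus
\[
\Delta(g)=1\ot g+g\ot k'k''^2k_1
\]
on these states, where $k'=\theta^2\kappa_0^2$ and $k''=\kappa_0^{-1}\kappa_1$.
Here $g$ acts as $[2]x\psi_1^+\psi_2^+=[2]e_0$, and
$k'k''^2k_1=\theta^2\kappa_1\kappa_2=k_0$. This proves the claim for $e_0$.
For $f_0$ use $g=f'f''f_1f''$, with $f'=x^{-1}(\psi_0^-)^2/[2]$ and
$f''=\psi_0^+\psi_1^-$. Again all letters must go to one factor, and $g$ acts as $f_0$.

\medskip\noindent{\bf Step 3.}
{\em $\tilde T|\chi_t\rangle$ commutes with $\Delta e_n$ and $\Delta f_n$.}
The anti-automorphism $\omega(Z)=PZ^\dagger P$ fixes each $\Sc_r$.
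As $K\ot K$ commutes with $T$, it sends $\tilde T$ to the operator $\tilde T$ of the
reversed chain. Let $\hat e_0,\hat f_0$ and $\hat k_0=k_n^{-1}$ be the left end
generators of that chain, with $x=1$ and with $t$ in place of $s$.
By (\ref{psi}), $e_n^\dagger\propto\hat e_0k_n$ and
$f_n^\dagger\propto\hat f_0k_n^{-1}$. Hence
\begin{equation}\label{om}
\omega(\Delta e_n)\propto(\Delta\hat e_0)(k_n\ot k_n),\qquad
\omega(\Delta f_n)\propto(\Delta\hat f_0)(k_n^{-1}\ot k_n^{-1}).
\end{equation}
So the claim is the image under $\omega$ of Step 2 with $x=y=1$.

\medskip
We have shown that the left side of Theorem \ref{th:main} is an intertwiner.
For $s=t=2$ the auxiliary space exchanges an even number of particles, so
$W^\sigma\ot W^\tau$ is mapped to $W^\tau\ot W^\sigma$.
Only $\Sc_1$ acts nontrivially on $u^\sigma\ot u^\tau$, and its entries show that
the image is $\varrho^{\sigma,\tau}(z)\,u^\tau\ot u^\sigma$.
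Proposition \ref{pr:irr} now gives the stated equality.
Finally, $\check R(z)$ is the unique solution of a linear system with coefficients
in $\Bbbk(z)$, so its entries lie in $\Bbbk(z)$. \qed

\section{Generalization to two layers}\label{sec:two}

We now replace $W$ by $\Mm=W\ot W$.
On $W^{\ot N}$, let $T_j[o]$ be $T$ acting on the factors $j,j+1$ and on an auxiliary
space labeled $o$. Let $\ell_j[o]$ be the $N\times N$ matrix having $\ell$ in the rows
and columns $j,j+1$ and equal to the identity elsewhere. Put
\[
X_j=1^{\ot j-1}\ot\psi_1^+\ot\kappa_1^{\ot N-j},\qquad
Y_j=(\kappa_1^{-1})^{\ot j-1}\ot\psi_1^-\ot1^{\ot N-j},
\]
and $D=\mathrm{diag}(q^{-2},\ldots,q^{-2N})$.
Relations (\ref{TX}) and (\ref{inv}) hold for each $T_j[o]$ and $\ell_j[o]$.
They are preserved under products with distinct labels $o$.
Hence Lemma \ref{le:quad} is valid for such products.

The exchange of two copies of $\Mm$ corresponds to $N=4$ and
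\[
{\bf T}=T_2[1]\,T_1[2]\,T_3[3]\,T_2[4],\qquad
\bl=\ell_2[1]\,\ell_1[2]\,\ell_3[3]\,\ell_2[4].
\]
Our new boundary vector is
\begin{equation}\label{eta}
\langle\eta(z)|=\sum_{m,l\ge0}\frac{(-q)^l\,z^{m+l}}{(q^2)_m(q^2)_l}\,\langle m,l,l,m| .
\end{equation}

\begin{lemma}\label{le:eta}
With $J=\left(\begin{smallmatrix}0&1\\-q^{-1}&0\end{smallmatrix}\right)$ and $z=x/y$,
one has
\[
\langle\eta(z)|\,\bl\,(xJ\oplus yJ)=(yJ\oplus xJ)\,\langle\eta(z)|\,\bl^* .
\]
\end{lemma}
\begin{proof}
Multiplying out gives
\[
\bl=\begin{pmatrix}
\ba_2^-&-q\bk_2\ba_4^-&q^2\bk_2\bk_4&0\\
\ba_1^-\bk_2&\bl_{22}&\bl_{23}&q^2\bk_1\bk_3\\
\bk_1\bk_2&\bl_{32}&\bl_{33}&-q\ba_1^+\bk_3\\
0&\bk_3\bk_4&\bk_3\ba_4^+&\ba_3^+
\end{pmatrix},
\]
\begin{align*}
\bl_{22}&=\ba_1^-\ba_2^+\ba_4^--q\bk_1\ba_3^-\bk_4,&
\bl_{23}&=-q(\ba_1^-\ba_2^+\bk_4+\bk_1\ba_3^-\ba_4^+),\\
\bl_{32}&=\bk_1\ba_2^+\ba_4^-+\ba_1^+\ba_3^-\bk_4,&
\bl_{33}&=\ba_1^+\ba_3^-\ba_4^+-q\bk_1\ba_2^+\bk_4,
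\end{align*}
and $\bl^*$ is obtained by exchanging all $\ba_o^+$ and $\ba_o^-$.
The two diagonal $2\times2$ blocks change the total occupation number by $-1$ and
$+1$, and the other two blocks preserve it. So it suffices to treat $x=y=1$.
Write $A\equiv B$ if $\langle\eta(1)|A=\langle\eta(1)|B$.
For each block $B$ of $\bl$ we must show
\begin{equation}\label{four}
B_{11}\equiv B^*_{22},\qquad B_{22}\equiv B^*_{11},\qquad
B_{12}\equiv-qB^*_{21},\qquad B^*_{12}\equiv-qB_{21}.
\end{equation}
The definition (\ref{eta}) gives
\[
\bk_1\equiv\bk_4,\quad \bk_2\equiv\bk_3,\quad \ba_1^\pm\equiv\ba_4^\mp,\quad
\ba_2^+\equiv-q\ba_3^-,\quad \ba_3^+\equiv-q\ba_2^- .
\]
Together with (\ref{osc}), these yield
\begin{align*}
\bl_{22}&\equiv(\ba_4^+\ba_4^-+\bk_4^2)\ba_2^+=\ba_2^+,&
\bl^*_{22}&\equiv(\ba_4^-\ba_4^++q^2\bk_4^2)\ba_2^-=\ba_2^-,\\
\bl_{33}&\equiv(\ba_4^-\ba_4^++q^2\bk_4^2)\ba_3^-=\ba_3^-,&
\bl^*_{33}&\equiv(\ba_4^+\ba_4^-+\bk_4^2)\ba_3^+=\ba_3^+,\\
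\bl_{23}&\equiv(\bk_4\ba_4^+-q\ba_4^+\bk_4)\ba_2^+=0,&
\bl^*_{23}&\equiv-q(\ba_4^-\bk_4-q\bk_4\ba_4^-)\ba_2^-=0,\\
\bl_{32}&\equiv(\ba_4^-\bk_4-q\bk_4\ba_4^-)\ba_3^-=0,&
\bl^*_{32}&\equiv(\bk_4\ba_4^+-q\ba_4^+\bk_4)\ba_2^-=0 .
\end{align*}
All the relations (\ref{four}) can now be read off from the matrix.
\end{proof}

Put $|\eta_t\rangle=|\chi_t\rangle^{\ot4}$ for $t=1,2$, and let $|\eta_3\rangle$ be the
transpose of $\langle\eta(1)|$. With $\Psi=1\ot K\ot K^2\ot K^3$, define
\begin{equation}\label{Rtwo}
\check{\bf R}^t(z)=\Psi\,\langle\eta(z)|{\bf T}|\eta_t\rangle\,\Psi^{-1}\qquad(t=1,2,3).
\end{equation}
Note that $\Psi{\bf T}\Psi^{-1}$ is ${\bf T}$ with each $T$ replaced by $\tilde T$.

To describe the symmetry of (\ref{Rtwo}), assume that
\begin{equation}\label{ass}
n\ge3,\qquad \ep_1=1,\qquad \ep_n=1\ \text{ if }\ t=3 .
\end{equation}
Let ${\bf U}$ be the algebra (\ref{rel}) with $\alpha_0=2\be_1$, with
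$\alpha_n=-2\be_n$ if $t=3$, and with the other $\alpha_i$ as before.
On $\Mm$ we let
\[
e_0=x\,\psi_1^+\ot\psi_1^+,\qquad f_0=-[2]x^{-1}\psi_1^-\ot\psi_1^-,\qquad
k_0=q^2\kappa_1^2\ot\kappa_1^2 .
\]
For $t=3$ we let $e_n=\psi_n^-\ot\psi_n^-$, $f_n=-[2]\psi_n^+\ot\psi_n^+$ and
$k_n=q^{-2}\kappa_n^{-2}\ot\kappa_n^{-2}$.
The remaining generators act by the coproduct of Proposition \ref{pr:rep}.
This defines a ${\bf U}$-module $\Mm_x$.
Indeed, $[e_0,f_0]=\{k_0\}$ is checked on the four states of the site $1$.
The products of $e_0$ with $f_1$, and of $f_0$ with $e_1$, vanish in either order
since $(\psi_1^\pm)^2=0$. The generators with $j\ge2$ do not involve the site $1$.
The other end is treated in the same way.

\begin{theorem}\label{th:two}
Let $t\in\{1,2,3\}$ and $\check{\bf R}(z)=\check{\bf R}^t(z)$.

\smallskip\noindent
{\rm(i)} For every $\ep$, the Yang-Baxter equation holds on $\Mm^{\ot3}$:
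\[
(\check{\bf R}(y)\ot1)(1\ot\check{\bf R}(xy))(\check{\bf R}(x)\ot1)
=(1\ot\check{\bf R}(x))(\check{\bf R}(xy)\ot1)(1\ot\check{\bf R}(y)).
\]

\noindent
{\rm(ii)} Under {\rm(\ref{ass})}, $\check{\bf R}(x/y)$ is a ${\bf U}$-linear map
$\Mm_x\ot\Mm_y\to\Mm_y\ot\Mm_x$.

\smallskip\noindent
{\rm(iii)} Let $n\ge3$, $\ep=(1,\ldots,1)$ and $p=-q^{-1}$.
Then $\Mm_x$ is a semisimple module over $U_p({\mathfrak g})$, where
${\mathfrak g}=A^{(2)}_{2n},A^{(2)}_{2n-1},C^{(1)}_n$ for $t=1,2,3$ respectively.
Its irreducible summands are trivial or fundamental.
Up to shifts of the spectral parameter, the $k$th fundamental module occurs
$1$, $\min(2,n-k+1)$, $n-k+1$ times respectively.
If $\Mm_x=\bigoplus_aV^a_x\ot H^a$ is the isotypic decomposition, then
\[
\check{\bf R}(z)=\bigoplus_{a,b}\check R^{a,b}(z)\ot C^{a,b}(z),
\]
where $\check R^{a,b}(z)$ is the quantum $R$ matrix of $V^a_x\ot V^b_y$, and
$C^{a,b}(z):H^a\ot H^b\to H^b\ot H^a$ is invertible.
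\end{theorem}

In particular, the $R$ matrix of any two fundamental modules is a block of the
matrix product (\ref{Rtwo}), up to a nonzero scalar and a shift of $z$.

We need one more lemma for (i). For a reduced word ${\bf i}$ of a permutation
$w\in{\mathfrak S}_N$, form the products ${\bf T}_{\bf i}$ and $\bl_{\bf i}$, labeling
each auxiliary space by the pair of strands that cross there.
Applied site by site, (\ref{TE}) gives
\[
T_{j+1}[4]\,T_j[5]\,T_{j+1}[6]\,\Rm_{456}=\Rm_{456}\,T_j[6]\,T_{j+1}[5]\,T_j[4].
\]
Any two reduced words ${\bf i},{\bf i}'$ of $w$ are related by braid moves.
Hence there is a product $\Phi$ of operators $\Rm_{(ij),(ik),(jk)}$ such that
\begin{equation}\label{Phi}
{\bf T}_{\bf i}\Phi=\Phi{\bf T}_{{\bf i}'},\qquad
\bl_{\bf i}\Phi=\Phi\bl_{{\bf i}'},\qquad \bl^*_{\bf i}\Phi=\Phi\bl^*_{{\bf i}'} .
\end{equation}
The second relation is the one-particle part of the first.
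The third is its transpose, since $\Phi^\dagger=\Phi^{-1}$.
Moreover $\Phi$ fixes the vacuum $|0,\ldots,0\rangle$.

\begin{lemma}\label{le:vac}
A vector killed by $(\bl_{\bf i})_{w(j),i}$ for all $i<j$ with $w(i)>w(j)$ is a
multiple of the vacuum.
\end{lemma}
\begin{proof}
We use induction on $N$. By (\ref{Phi}) we may choose the word so that
$\bl_{\bf i}=\ell_m[m]\cdots\ell_1[1]\,\bl'$, where $m=w(1)-1$ and $\bl'$ does not
involve the first strand.
For $k\le m$ the entry $(k,1)$ is $\bk_1\cdots\bk_{k-1}\ba_k^-$, and it is among the
given operators. So the vector is $|0\rangle$ in the spaces $1,\ldots,m$.
Taking the vacuum component in these spaces replaces $\ell_m[m]\cdots\ell_1[1]$ by an
invertible monomial matrix with the same underlying permutation.
The rest of the vector therefore satisfies the hypothesis for $\bl'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
(i) We may drop $\Psi$, which amounts to conjugating the equation by
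$1\ot K\ot\cdots\ot K^5$.
Divide six strands into consecutive pairs $A,B,C$, and let $w$ reverse the order of
the pairs. The two sides are $\langle H(x,y)|{\bf T}_{\bf i}|H_t\rangle$ and
$\langle H(x,y)|{\bf T}_{{\bf i}'}|H_t\rangle$ for two reduced words of $w$, where
\[
\langle H(x,y)|=\langle\eta(x)|_{AB}\langle\eta(xy)|_{AC}\langle\eta(y)|_{BC},\qquad
|H_t\rangle=|\eta_t\rangle^{\ot3}.
\]
By (\ref{Phi}) it suffices to show that $\Phi$ fixes these vectors.
For $|H_1\rangle$ and $|H_2\rangle$ this follows from (\ref{facts}).
Let $h_{AB},h_{AC},h_{BC}$ be the total occupation numbers of the three groups of
auxiliary spaces. Then $\Phi$ preserves $h_{AB}+h_{AC}$ and $h_{AC}+h_{BC}$, and
$\Phi^\dagger=\Phi^{-1}$. So it remains only to prove $\Phi|H_3\rangle=|H_3\rangle$.

Put ${\bf J}=J\oplus J\oplus J$. Applying Lemma \ref{le:eta} three times with
$x=y=1$ and transposing, we get
\begin{equation}\label{HJ}
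(\bl^*_{\bf i}{\bf J}-{\bf J}\bl_{\bf i})|H_3\rangle=0,
\end{equation}
and likewise for ${\bf i}'$. By (\ref{Phi}), the vector
$v=\Phi|H_3\rangle-|H_3\rangle$ also satisfies (\ref{HJ}), and it has no vacuum
component. Grade the auxiliary spaces by $h_{AB}+2h_{AC}+h_{BC}$.
The $2\times2$ block $(a,b)$ of $\bl_{\bf i}$ carries a particle from the $b$th pair of
strands to the $(4-a)$th pair. It thus has degree $a+b-4$, and the same block of
$\bl^*_{\bf i}$ has the opposite degree.
If $v\ne0$, its component of lowest degree is therefore killed by the blocks of
$\bl_{\bf i}$ with $a+b<4$. Their entries are exactly the operators in Lemma
\ref{le:vac}. So this component is a multiple of the vacuum, a contradiction.

\smallskip
(ii) For $0<r<n$, the operators $e_r$ and $f_r$ act on $\Mm\ot\Mm$ by the iterated
coproduct. By Step 1 they commute with each $\tilde T_j[o]$.
For $t=1,2$, Step 3 shows in the same way that $e_n$ and $f_n$ commute with each
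$\tilde T_j[o]|\chi_t\rangle$.

On the site $1$ we have $X_jX_{j+1}=-q^{-1}X_{j+1}X_j$ and $Y_jY_{j+1}=-qY_{j+1}Y_j$.
For $G=xJ\oplus yJ$ this gives
\begin{align*}
{\mathcal E}_G&=-q^{-4}[2]\,(xX_2X_1+q^{-4}yX_4X_3)\ \propto\ \Psi^{-1}\Delta_{x,y}(e_0)\Psi,\\
{\mathcal F}_G&=(1+q^2)(x^{-1}Y_2Y_1+y^{-1}Y_4Y_3)\ \propto\ \Psi^{-1}\Delta_{x,y}(f_0)\Psi,
\end{align*}
with constants independent of $x,y$.
Lemmas \ref{le:quad} and \ref{le:eta} settle $e_0$ and $f_0$.

For $t=3$, repeat Step 3 with $P$ replaced by the reversal of the four factors.
Then $\omega$ sends $\Psi{\bf T}\Psi^{-1}$ to the same operator for the reversed chain,
with the labels $o$ and $5-o$ exchanged. This exchange fixes (\ref{eta}).
The relations $e_n^\dagger\propto\hat e_0k_n$ and $f_n^\dagger\propto\hat f_0k_n^{-1}$
still hold, and so does (\ref{om}).

\smallskip
(iii) Here $D_{ij}=p^{(\alpha_i,\alpha_j)}$ for the standard inner product, and the
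$\alpha_i$ give the Cartan matrix of ${\mathfrak g}$.
Since $\theta^2=p^{-1}$, the generator $k_i$ acts on $|\bm\rangle\ot|\bm'\rangle$ by
$p^{(\alpha_i,\lambda)}$, where $\lambda_r=m_r+m'_r-1$.
The Serre relations are automatic in a finite dimensional weight module.
So $\Mm_x$ is a $U_p({\mathfrak g})$-module after rescaling the $f_i$.

For semisimplicity we may take $x=1$. All the matrices then have entries in the
formally real field $\Q(\theta)$. Declare the standard basis orthonormal.
The transpose of $e_i$ is then a nonzero multiple of $k_if_i$.
This is clear on $W$ and for the generators defined directly on $\Mm$, and it is
inherited by coproducts. Thus the orthogonal complement of a submodule is a submodule.
Semisimplicity persists under extension of scalars.

The nodes $0,\ldots,n-1$ generate a subalgebra of type $C_n$.
Let $V(\varpi_k)$ be its fundamental modules, with $\varpi_0=0$.
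The character of $\Mm$ is that of the exterior algebra of the vector representation.
So $\Mm$ restricts to $\bigoplus_{k=0}^nV(\varpi_k)^{\oplus(n-k+1)}$, and its only
dominant weights are the $\varpi_k$.
By the classification through Drinfeld polynomials \cite{CP1,CP2}, an irreducible
module with highest weight $\varpi_k$ is the $k$th fundamental module for some spectral
parameter, or is trivial if $k=0$.
For $t=1,2,3$, this module restricts to
\[
\bigoplus_{0\le j\le k}V(\varpi_{k-j}),\qquad
\bigoplus_{0\le 2j\le k}V(\varpi_{k-2j}),\qquad V(\varpi_k)
\]
respectively \cite{C,H}. Comparing the restrictions gives the stated multiplicities.

For generic $z$, the module $V^a_x\ot V^b_y$ is irreducible, and the quantum $R$ matrix
is its isomorphism onto $V^b_y\ot V^a_x$ \cite{AK,Kas}.
Its Drinfeld polynomials are the products of those of the factors, so they determine
$a$ and $b$. By (ii) and Schur's lemma, $\check{\bf R}(z)$ has the asserted form.

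It remains to see that $\check{\bf R}(z)$ is invertible, and we check this at $z=0$.
There the bra is the vacuum. A component of $|\eta_t\rangle$ with total occupation
number $m$ then moves $m$ particles from the first pair of strands to the second.
Hence, up to the flip, $\check{\bf R}(0)$ is block triangular.
Its diagonal part is a product of four operators $\langle0|\tilde T|0\rangle$.
By the proof of Theorem \ref{th:block}, $\langle0|T|0\rangle$ is similar to a direct sum
of blocks of $\langle0|P\Rm|0\rangle$. The last operator sends $|i,j\rangle$ to
$\Rm^{i,j,0}_{i,j,0}|j,i\rangle$, and
$\Rm^{i,j,0}_{i,j,0}=\Rm^{0,j,i}_{0,j,i}=(-1)^jq^{j(i+1)}\neq0$.
\end{proof}

When some $\ep_r=0$, the space $\Mm$ is infinite dimensional.
Part (i) still applies, and so does part (ii) under (\ref{ass}), but we have not proved
the analogue of (iii). For $\ep=(0,\ldots,0)$ and $t=3$, we expect (\ref{Rtwo}) to give
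the $R$ matrices of the oscillator modules of type $D^{(1)}_n$ in \cite{KLO1}.

\begin{thebibliography}{99}

\bibitem{AK} T.~Akasaka and M.~Kashiwara,
Finite-dimensional representations of quantum affine algebras,
Publ. RIMS {\bf 33} (1997) 839--867.

\bibitem{BS} V.~V.~Bazhanov and S.~M.~Sergeev,
Zamolodchikov's tetrahedron equation and hidden structure of quantum groups,
J. Phys. A {\bf 39} (2006) 3295--3310.

\bibitem{C} V.~Chari,
On the fermionic formula and the Kirillov-Reshetikhin conjecture,
Int. Math. Res. Not. (2001) 629--654.

\bibitem{CP1} V.~Chari and A.~Pressley,
Quantum affine algebras and their representations, arXiv:hep-th/9411145.

\bibitem{CP2} V.~Chari and A.~Pressley,
Twisted quantum affine algebras, Commun. Math. Phys. {\bf 196} (1998) 461--476.

\bibitem{H} D.~Hernandez,
Kirillov-Reshetikhin conjecture: the general case,
Int. Math. Res. Not. (2010) 149--193.

\bibitem{KV} M.~M.~Kapranov and V.~A.~Voevodsky,
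2-categories and Zamolodchikov tetrahedra equations,
Proc. Sympos. Pure Math. {\bf 56} (1994) 177--259.

\bibitem{Kas} M.~Kashiwara,
On level-zero representations of quantized affine algebras,
Duke Math. J. {\bf 112} (2002) 117--175.

\bibitem{KlS} A.~Klimyk and K.~Schm\"udgen,
{\em Quantum groups and their representations}, Springer (1997).

\bibitem{Ku} A.~Kuniba,
Tetrahedron equation and quantum $R$ matrices for $q$-oscillator representations
mixing particles and holes, SIGMA {\bf 14} (2018) 067.

\bibitem{KO1} A.~Kuniba and M.~Okado,
Tetrahedron equation and quantum $R$ matrices for infinite dimensional modules of
$U_q(A^{(1)}_1)$ and $U_q(A^{(2)}_2)$, arXiv:1308.6473.

\bibitem{KO2} A.~Kuniba and M.~Okado,
Tetrahedron equation and quantum $R$ matrices for $q$-oscillator representations of
$U_q(A^{(2)}_{2n})$, $U_q(C^{(1)}_n)$ and $U_q(D^{(2)}_{n+1})$,
Commun. Math. Phys. {\bf 334} (2015) 1219--1244.

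\bibitem{KOS} A.~Kuniba, M.~Okado and S.~Sergeev,
Tetrahedron equation and generalized quantum groups, arXiv:1503.08536.

\bibitem{KS} A.~Kuniba and S.~Sergeev,
Tetrahedron equation and quantum $R$ matrices for spin representations of
$B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$, arXiv:1203.6436.

\bibitem{KLO1} J.-H.~Kwon, S.-M.~Lee and M.~Okado,
Oscillator representations of quantum affine orthosymplectic superalgebras,
arXiv:2304.06215.

\bibitem{KLO2} J.-H.~Kwon, S.-M.~Lee and M.~Okado,
Oscillator representations of quantum affine orthosymplectic superalgebras II,
arXiv:2610.28249.

\bibitem{N} M.~Noumi,
Macdonald's symmetric polynomials as zonal spherical functions on some quantum
homogeneous spaces, Adv. Math. {\bf 123} (1996) 16--77.

\bibitem{ST} A.~Sartori and D.~Tubbenhauer,
Webs and $q$-Howe dualities in types BCD,
Trans. Amer. Math. Soc. {\bf 371} (2019) 7387--7431.

\bibitem{S} S.~M.~Sergeev,
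Tetrahedron equations, boundary states and hidden structure of $U_q(D^{(1)}_n)$,
arXiv:0811.4452.

\bibitem{Zam} A.~B.~Zamolodchikov,
Tetrahedra equations and integrable systems in three-dimensional space,
Soviet Phys. JETP {\bf 52} (1980) 325--336.

\end{thebibliography}
\end{document}
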